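\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}

\title{Dehn surgery, {\itshape SU}(2) and a spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka showed that surgery with coefficient $|r|\le 2$ on a
non-trivial knot yields a manifold whose fundamental group has a non-cyclic
$\SU(2)$ representation. We prove this from Floer's exact triangle and Gabai's
hierarchies, by following the spectral radius of one operator on instanton
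homology.
\end{abstract}

\section{Introduction}

Our purpose is to give a simpler proof of the following theorem of Kronheimer
and Mrowka \cite{KM-Dehn}.

\begin{thm}\label{thm:main}
Suppose that $Y_r$ is the result of $r$-surgery on a non-trivial knot
$K\subset S^3$, where $r$ is rational and $|r|\le 2$. Then some homomorphism
$\pi_1(Y_r)\to\SU(2)$ has non-abelian image. In particular, neither this image
nor $\pi_1(Y_r)$ is cyclic.
\end{thm}

The difficulty lies in showing that an instanton invariant is non-zero. The
original proof gets this from Gabai's taut foliation on $Y_0$ \cite{Gabai3},
an embedding of $Y_0$ in a symplectic $4$-manifold, Taubes' theorem on its
Seiberg--Witten invariants, and the work of Feehan and Leness on Witten's
conjecture; see \cite{KM-PP}. The simplest earlier route that we know, and the
closest to ours, is Kronheimer and Mrowka's later proof that $Y_0$ has
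non-zero instanton homology \cite[Theorem 7.21]{KM-sutures}. It starts from
Mu\~noz's calculation of the Floer ring of $S^1\times\Sigma_g$ in every genus
\cite{Munoz-ring} and deduces an excision theorem. It then constructs an
invariant of sutured manifolds and proves a decomposition theorem for it,
following Ni \cite{Ni} and Juh\'asz \cite{Juhasz}. Finally it applies Gabai's
hierarchies \cite{Gabai1}, along with his theorem on zero-surgery
\cite{Gabai3}.

We keep the hierarchy and the closed manifolds used in \cite{KM-sutures}. Of
their Floer homology, however, we record only one number: the spectral radius
$\|R\|$ of the operator $\mu(R)$ attached to a surface $R$. This is a seminorm
on second homology. Its homogeneity and the exact triangle force it to be a
fixed multiple of $g-1$ on fibers of genus $g$. Its continuity carries that
formula up a hierarchy, because at each stage $[R]$ is a limit of classes
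$[F_n]/n$, with the surfaces $F_n$ belonging to the next stage.

So we need neither Mu\~noz's calculation, nor excision, nor an invariant of
sutured manifolds. We also avoid \cite{Gabai3}, by applying the perturbation
argument of \cite{KM-Dehn} to a manifold other than $Y_0$. Apart from the
foundations of Floer theory, three results are quoted: the exact triangle, the
Donaldson series of a blown-up $K3$ surface, and the existence of hierarchies.
The perturbation argument in \cite{KM-Dehn} is written for non-zero slopes,
and we add an argument for $r=0$.

\section{Floer homology and holonomy perturbations}\label{sec:background}

Everything in this section is known. General references are
\cite{Donaldson,BD} and \cite[Section 7]{KM-sutures}.

Let $w$ be a closed oriented $1$-manifold in a closed, connected, oriented
$3$-manifold $Y$. A class in $H_2(Y;\Z)$, or a surface representing it, is
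\emph{odd} if it has odd intersection number with $w$. The pair $(Y,w)$ is
\emph{admissible} if an odd class exists. Take a $U(2)$ bundle with
determinant dual to $w$, and fix a connection on the determinant that is
trivial outside a thin tube around $w$. We consider connections $A$ inducing
this one, modulo automorphisms of determinant $1$, and write $F_A$ for the
traceless part of the curvature. The Chern--Simons function takes values in
$\R/\Z$ and is determined up to a constant by
\begin{equation}\label{eq:CS}
   d\CS_A(a)=\frac{1}{4\pi^2}\int_Y\tr(a\wedge F_A).
\end{equation}
Its critical points are the conjugacy classes of representations
$\pi_1(Y\setminus w)\to\SU(2)$ that send the meridians of $w$ to $-1$.

An admissible pair has an instanton homology $I^w(Y)$, which we take with
complex coefficients. It is finite-dimensional and relatively $\Z/8$-graded,
and it carries commuting operators $\mu(h)$ of degree $-2$, linear in
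$h\in H_2(Y;\R)$. Up to isomorphism, all this depends on $w$ only through its
mod $2$ homology class. Cobordisms with admissible boundary components induce
maps. These obey the composition law and intertwine the operators of classes
that are homologous in the cobordism. When a closed $4$-manifold is split along
an admissible $3$-manifold, its Donaldson invariants are obtained by pairing
the invariants of the two sides.

\begin{thm}[Floer \cite{Floer,BD}; see {\cite[Theorem 2.1]{Scaduto}}]
\label{thm:triangle}
Let $c$ be a framed knot in $Y\setminus w$, and let $c^*$ be the core of the
surgery torus in $Y_0(c)$. If all three pairs are admissible, the surgery
cobordisms give an exact sequence
\[
 \cdots\to I^w(Y)\to I^{w\cup c^*}(Y_0(c))\to I^w(Y_1(c))\to I^w(Y)\to\cdots.
\]
\end{thm}

The \emph{angle} of an element of $\SU(2)$ with eigenvalues $e^{\pm i\alpha}$
is $\alpha\in[0,\pi]$. Let $S^1\times D\subset Y$ be a solid torus away from
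the tube, oriented as a product, with coordinate $\theta\in S^1=\R/\Z$. Let
$\nu$ be a non-negative $2$-form of integral $1$ supported in the interior of
$D$. Given a smooth function $f:[0,\pi]\to\R$ that is constant near each
endpoint, put
\[
   \Phi_f(A)=\frac{1}{2\pi^2}\int_D f(\alpha_z(A))\,\nu(z),
\]
where $\alpha_z(A)$ is the angle of the holonomy around $S^1\times\{z\}$.

\begin{lem}[Floer; see \cite{BD}]\label{lem:Floer}
At a critical point $A$ of $\CS+\Phi_f$, the angle $\alpha=\alpha_z(A)$ does
not depend on $z$, and $F_A=0$ outside the solid torus. If $\alpha$ is $0$ or
$\pi$, then $F_A=0$ everywhere. Otherwise the holonomy is $\exp(\alpha J)$ for
a parallel section $J$ with $J^2=-1$, and $F_A=f'(\alpha)J\nu$ on the solid
torus.
\end{lem}

\begin{proof}
Where the holonomy is not central, write it as $\exp(\alpha_zJ)$. The variation
of $\alpha_z$ in the direction $a$ is $-\frac12\oint\tr(Ja)$. Comparison with
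\eqref{eq:CS} gives $F_A=f'(\alpha_z)J\nu$ there, and $F_A=0$ elsewhere. Since
$F_A$ has no $d\theta$ component, the holonomy around the circles is parallel.
\end{proof}

Any such function without reducible critical points can be used to compute
$I^w(Y)$, however large $f$ may be; see \cite{BD}, \cite[Section
5.5]{Donaldson}, or the exposition in \cite{LPZ}. That is, an arbitrarily small
further perturbation gives a \emph{regular} function $L$, whose critical points
are a basis for a complex with homology $I^w(Y)$. Continuation maps identify
the homologies for different choices of $L$.

For $r=0$ only, we shall use the min-max levels familiar from symplectic Floer
theory \cite{Schwarz}. Pass to the infinite cyclic cover of the configuration
space, where $L$ is real-valued and the grading is by integers, and fix a
degree $j$. Each critical point of degree $j$ mod $8$ has one lift of degree
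$j$. For a non-zero class $x$ of degree $j$, let $\lambda_L(x)$ be the least
$s$ such that $x$ is represented by a combination of lifts with $L\le s$. For
two regular functions,
\begin{equation}\label{eq:levels}
   \inf(L'-L)\le\lambda_{L'}(x)-\lambda_L(x)\le\sup(L'-L).
\end{equation}
Indeed, continuation counts downward gradient lines of $L+\tau(t)(L'-L)$, with
$\tau$ increasing from $0$ to $1$. Along such a line this function has
derivative at most $\tau'(t)\sup(L'-L)$. The perturbation needed for
transversality adds an arbitrarily small error. This gives the upper bound,
and exchanging $L$ and $L'$ gives the lower one.

\section{Removing generators by perturbation}

Let $K$ be any knot in $S^3$, with exterior $E$, meridian $m$ and longitude
$\ell$. Let $T$ be a torus with one open disk removed, and form
\[
   Z=E\cup(S^1\times T),
\]
identifying $m$ with $S^1$ and $\ell$ with $\partial T$. Orient $Z$ as the
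product $S^1\times T$, and let $w=S^1\times\{\text{point}\}$. With another
bundle, this is the manifold that defines Floer's knot homology; see
\cite{KM-sutures}. For the unknot it is $T^3$.

\begin{prop}\label{prop:upper}
If $|r|\le2$ and every homomorphism $\pi_1(Y_r)\to\SU(2)$ has abelian image,
then $\dim I^w(Z)\le2$.
\end{prop}

\begin{proof}
A representation $\rho:\pi_1(E)\to\SU(2)$ can be conjugated so that
\[
  \rho(m)=\mathrm{diag}(e^{i\alpha},e^{-i\alpha}),\qquad
  \rho(\ell)=\mathrm{diag}(e^{i\beta},e^{-i\beta}),
\]
with $\alpha\in[0,\pi]$ and $\beta\in\R/2\pi\Z$. If $\rho$ is abelian, then
$\beta=0$. We need two lemmas.

\begin{lem}\label{lem:delta}
There is a $\delta\in(0,\pi/2)$ such that every non-abelian $\rho$ has
$\delta<\alpha<\pi-\delta$.
\end{lem}

\begin{proof}
List the $N$ Wirtinger generators of a diagram in order along $K$. Their images
are $\cos\alpha+v_i\sin\alpha$, for unit imaginary quaternions $v_i$. If $\rho$
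is non-abelian, then $\sin\alpha>0$ and the set $\{v_i\}$ has diameter $d>0$.
Each $v_{i+1}$ is obtained by rotating $v_i$ through $\pm2\alpha$ about some
$v_j$, so $|v_{i+1}-v_i|\le2d\sin\alpha$. Hence $d\le2Nd\sin\alpha$, and
$\sin\alpha\ge1/(2N)$.
\end{proof}

We perturb along $S^1\times D$, for a disk $D\subset T$ away from $w$. Extend
$\theta$ to a map $Z\to S^1$, and let $p:Z\to T/\partial T=T^2$ be the
projection that sends $E$ to a point.

\begin{lem}\label{lem:critical}
The function $\CS+\Phi_f$ has exactly one critical point $A_0$ with $\alpha=0$
and exactly one, $A_\pi$, with $\alpha=\pi$. Both are irreducible and
non-degenerate. Any other critical point restricts on $E$ to a representation
$\rho$ with
\begin{equation}\label{eq:graph}
   0<\alpha<\pi,\qquad \beta=\pi+f'(\alpha),
\end{equation}
and is reducible if and only if $\rho$ is abelian.
\end{lem}

\begin{proof}
Suppose $0<\alpha<\pi$. The circle factor is central, so the parallel section
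$J$ of Lemma~\ref{lem:Floer} extends over $S^1\times T$, and the connection is
diagonal there. Stokes' theorem on $T$ gives \eqref{eq:graph}, the term $\pi$
coming from $w$. The section $J$ extends over $E$ exactly when $\rho$ is
abelian.

If $\alpha$ is $0$ or $\pi$, then $F_A=0$. As $m$ normally generates
$\pi_1(E)$, the representation $\rho$ is central and determined by $\alpha$,
and $\rho(\ell)=1$. The holonomies along the two standard generators of
$\pi_1(T)$ therefore anticommute, so they are conjugate to the pair of
quaternions $i,j$. This gives one irreducible critical point for each of the
two angles.

Near these points $\Phi_f$ is constant, so non-degeneracy means that $H^1$
vanishes with coefficients in the adjoint bundle. That bundle is the pull-back
by $p$ of a sum of three non-trivial flat real line bundles. The map
$(\theta,p):Z\to T^3$ is a homology equivalence from $E$ to a circle and a
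homeomorphism elsewhere, so it induces an isomorphism on cohomology with these
coefficients. On $T^3$, a non-trivial flat line bundle has no cohomology.
\end{proof}

Fix a smooth function $\psi:[0,\pi]\to[0,1]$ that is symmetric about $\pi/2$,
equals $1$ on $[\delta,\pi-\delta]$, and vanishes near the endpoints.

\medskip
\emph{The case $r\ne0$.} Put $b(\alpha)=-r\alpha$ if $r<0$, and
$b(\alpha)=2\pi-r\alpha$ if $r>0$. A representation with $\beta=b(\alpha)$
factors through $\pi_1(Y_r)$. Because $|r|\le2$, we have $0<b(\alpha)<2\pi$ for
$0<\alpha<\pi$. Choose $f$ so that
\[
   \pi+f'=(1-\psi)\pi+\psi b.
\]
A representation satisfying \eqref{eq:graph} then has $0<\beta<2\pi$, so it is
non-abelian. By Lemma~\ref{lem:delta}, $\psi(\alpha)=1$. Thus
$\beta=b(\alpha)$, contrary to the hypothesis on $Y_r$. So $A_0$ and $A_\pi$
are the only critical points, and $\dim I^w(Z)\le2$.

\medskip
\emph{The case $r=0$.} Here we approach the line $\beta=0$ from its two sides
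and compare critical values. Put
\[
  \varphi(\alpha)=\frac\pi2+\int_{\pi/2}^{\alpha}\psi,\qquad
  \eta=\frac{\varphi(0)}{2\pi}\in(0,\tfrac14),\qquad
  L_t=\CS+\Phi_{t\varphi}.
\]
Then $\varphi(\alpha)=\alpha$ on $[\delta,\pi-\delta]$, and $\varphi$ increases
from $2\pi\eta$ to $\pi-2\pi\eta$. In particular,
\begin{equation}\label{eq:shift}
   2\eta\le L_\pi-L_{-\pi}\le1-2\eta.
\end{equation}

By \eqref{eq:CS}, $\CS$ is constant on the connections $p^*B$ pulled back from
$T^2$. We normalize it to vanish on them, so that $\CS(A_0)=0$. If $B$ has a
parallel section $J$ and $F_B=\pm\pi J\nu$, then \eqref{eq:CS} gives
\begin{equation}\label{eq:reducible}
   \CS(p^*B+\alpha J\,d\theta)=\mp\frac{\alpha}{2\pi}.
\end{equation}
Tensoring with the flat real line bundle pulled back from the M\"obius bundle
by $\theta$ preserves $d\CS$, so it changes $\CS$ by a constant. Taking
$\alpha=\pi$ in \eqref{eq:reducible} shows that the constant is $\frac12$. This
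operation carries $A_0$ to $A_\pi$, so $\CS(A_\pi)=\frac12$. Therefore
\[
   L_{\pm\pi}(A_0)=\pm\eta,\qquad L_{\pm\pi}(A_\pi)=\mp\eta\pmod\Z.
\]

For $|t|<\pi$, every other critical point of $L_t$ has $0<\beta<2\pi$. It is
therefore irreducible, with $\delta<\alpha<\pi-\delta$. As $t\to\pm\pi$, any
sequence of such points subconverges to a critical point of $L_{\pm\pi}$ with
$\alpha\in[\delta,\pi-\delta]$ and $\beta=0$. By the hypothesis on $Y_0$, the
limit is reducible. Subtracting $\alpha J\,d\theta$ from it leaves a connection
that is trivial on $E$ and on the circle fibers, so the limit has the form in
\eqref{eq:reducible}. The perturbation there equals $\pm\alpha/2\pi$, so the
critical value is $0$ mod $\Z$.

Put $\epsilon=\eta/4$. Taking $t$ close to $-\pi$ and to $\pi$, and perturbing
slightly, we obtain regular functions $L$ and $L'$ such that:
\begin{enumerate}
\item all but two critical points of $L$ have values within $\epsilon$ of $\Z$;
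\item all critical values of $L'$ are within $\eta+\epsilon$ of $\Z$;
\item $2\eta-\epsilon\le L'-L\le1-2\eta+\epsilon$, by \eqref{eq:shift}.
\end{enumerate}
No level $\lambda_L(x)$ is within $\epsilon$ of $\Z$. Otherwise
\eqref{eq:levels} would put the critical value $\lambda_{L'}(x)$ at distance at
least $2\eta-2\epsilon>\eta+\epsilon$ from $\Z$. Now filter the homology in
each degree by $\lambda_L$. The jump in dimension at level $s$ is at most the
number of generators of that degree with value $s$. Only the two exceptional
generators can contribute, and again $\dim I^w(Z)\le2$.
\end{proof}

\section{Proof of the theorem}

\subsection{A regluing argument}

For an admissible pair $(Y,w)$ and $h\in H_2(Y;\R)$, let $\|h\|=\|h\|_{Y,w}$ be
the spectral radius of $\mu(h)$, taken to be zero if $I^w(Y)=0$. Commuting
operators are simultaneously triangular, so $\|h\|$ is the largest absolute
value of finitely many linear functions of $h$. It is therefore a seminorm.
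Moreover,
\begin{equation}\label{eq:four}
   \|h\|>0\quad\Longrightarrow\quad\dim I^w(Y)\ge4,
\end{equation}
because for some homogeneous $x$ the elements $\mu(h)^kx$, $0\le k\le3$, are
non-zero, and they have distinct degrees mod $8$.

Let $\Sigma_g$ be the closed oriented surface of genus $g\ge1$, and let
$\kappa_g$ be the value of $\|\Sigma_g\|$ in $S^1\times\Sigma_g$, with
$w=S^1\times\{\text{point}\}$. We need two facts about these numbers.

\begin{lem}\label{lem:start}
We have $\kappa_1=0$ and $\kappa_2>0$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:upper} for the unknot gives $\dim I^w(T^3)\le2$, so
$\kappa_1=0$ by \eqref{eq:four}.

For $\kappa_2$ we use an example that also appears in \cite{Munoz-two}. Take a
$K3$ surface with a curve of genus $2$ and square $2$, and blow up two points of
the curve. Let $X$ be the result, $e_1,e_2$ the exceptional classes, and
$\Sigma$ the proper transform. Then $\Sigma\cdot\Sigma=0$ and
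$e_i\cdot\Sigma=1$. The Donaldson series of a $K3$ surface is $\exp(Q/2)$,
where $Q$ is the intersection form \cite{KM-structure}. By the blow-up formula
\cite{FS}, the series of $X$ with determinant $e_1$ is
$\pm\exp(Q/2)\sinh(e_1)\cosh(e_2)$. With $x$ the point class, this says
\[
   \sum_d D^{e_1}_X\bigl((1+x/2)\Sigma^d\bigr)\frac{t^d}{d!}
   =\pm\sinh t\cosh t .
\]
Split $X$ along the boundary $S^1\times\Sigma$ of a neighborhood of $\Sigma$.
If $\mu(\Sigma)$ were nilpotent on the Floer homology of this boundary, the
left side would be a polynomial.
\end{proof}

The next lemma is standard; compare \cite[Section 7]{KM-sutures}.

\begin{lem}\label{lem:bound}
A connected odd surface $R\subset Y$ of genus $g\ge1$ has $\|R\|\le\kappa_g$.
\end{lem}

\begin{proof}
Removing a neighborhood $D^2\times R$ of $\{0\}\times R$ from $[-1,1]\times Y$
gives a cobordism, and hence a map
\[
   \Psi:I^w(Y)\otimes I^w(S^1\times R)\to I^w(Y)
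\]
with $\mu(R)\Psi(x\otimes y)=\Psi(x\otimes\mu(R)y)$. Filling $D^2\times R$ back
in gives the identity map, so $\Psi$ is onto. Any polynomial that annihilates
$\mu(R)$ on $I^w(S^1\times R)$ therefore annihilates it on $I^w(Y)$.
\end{proof}

From now on, a \emph{pair} $(Y,R)$ consists of a closed, connected, oriented
$3$-manifold and a connected, oriented, non-separating surface in it, of genus
$g\ge2$. A \emph{regluing} $(Y',R)$ is obtained by cutting along $R$ and gluing
back by an orientation-preserving diffeomorphism. If $R$ is odd, we may change
$w$ in its mod $2$ class so that it meets $R$ once, and isotope the
diffeomorphism to be the identity near that point. Then $w$ can also be
regarded as lying in $Y'$. The following use of the exact triangle is borrowed
from \cite{OS,BS}.

\begin{lem}\label{lem:reglue}
In this situation,
$\max(\|R\|_{Y,w},\kappa_{g-1})=\max(\|R\|_{Y',w},\kappa_{g-1})$.
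\end{lem}

\begin{proof}
The mapping class group of $R$ with a marked point is generated by Dehn twists
about non-separating curves. So, exchanging $Y$ and $Y'$ if necessary, we may
suppose that $Y'=Y_1(c)$, where $c\subset R\setminus w$ is non-separating and
framed by $R$. A parallel copy of $R$ is disjoint from $c$, and the maps of
Theorem~\ref{thm:triangle} commute with its operator $\mu$. In $Y_0(c)$ this
surface is still odd, and it compresses to a connected surface of genus $g-1$.
By Lemma~\ref{lem:bound}, its eigenvalues there have modulus at most
$\kappa_{g-1}$. By exactness, the eigenvalues of larger modulus are the same
for $Y$ and $Y'$.
\end{proof}

\begin{defn}
A pair $(Y,R)$ of genus $g$ is \emph{sharp} if $\|R\|_{Y,w}=(g-1)\kappa_2$ for
every $w$ that makes $R$ odd.
\end{defn}

\begin{prop}\label{prop:fibers}
We have $\kappa_g=(g-1)\kappa_2$ for all $g\ge1$. A regluing of a sharp pair is
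sharp. If $R$ is a fiber of a fibration $Y\to S^1$, then $(Y,R)$ is sharp.
\end{prop}

\begin{proof}
Let $R$ be an odd fiber of genus $g\ge2$. Mod $2$, the class of $w$ differs
from that of a section by a loop in $R$, so it is itself the class of a
section. Thus $(Y,R,w)$ comes from the product by regluing, and
Lemma~\ref{lem:reglue} gives
\begin{equation}\label{eq:fiber}
   \max(\|R\|,\kappa_{g-1})=\max(\kappa_g,\kappa_{g-1}).
\end{equation}
In particular, every odd fiber of genus $2$ has $\|R\|=\kappa_2$.

Now take $Y=S^1\times\Sigma_2$, and let $\Theta$ be the product of $S^1$ with a
non-separating curve. Choose $w$ so that $\Sigma_2$ and $\Theta$ are both odd.
Then $\|\Sigma_2\|=\kappa_2$, and $\|\Theta\|\le\kappa_1=0$. For $g\ge2$, the
class
\[
   (g-1)[\Sigma_2]+g[\Theta]
\]
is odd and primitive. It is dual to a nowhere-zero closed form
$(g-1)\,d\theta+\xi$, with $\xi$ pulled back from $\Sigma_2$. It is therefore
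the class of a connected fiber $R$, which covers $\Sigma_2$ with degree $g-1$
and so has genus $g$. Because $\|\cdot\|$ is a seminorm,
$\|R\|=(g-1)\kappa_2$. Lemma~\ref{lem:bound} and \eqref{eq:fiber} now give
\[
   (g-1)\kappa_2\le\kappa_g\le\max\bigl((g-1)\kappa_2,\kappa_{g-1}\bigr),
\]
and $\kappa_g=(g-1)\kappa_2$ follows by induction. As $\kappa_2>0$, we have
$\kappa_g>\kappa_{g-1}$. The other two assertions then follow from
Lemma~\ref{lem:reglue} and \eqref{eq:fiber}.
\end{proof}

\subsection{A spiralling argument}

This subsection contains no gauge theory. We use Gabai's sutured manifolds
$(M,\gamma)$, always without toral sutures \cite{Gabai1}. The boundary of $M$
consists of a union $\gamma$ of annuli and two surfaces $R_+$ and $R_-$,
co-oriented out of and into $M$ respectively. A \emph{decomposing surface} $S$
is properly embedded and co-oriented. It meets each annulus either in vertical
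arcs or in horizontal circles co-oriented towards $R_+$. Cutting along $S$
gives a sutured manifold $(M',\gamma')$: the face on the negative side of $S$
joins $R_+$, and the other face joins $R_-$.

Call $S$ \emph{well groomed} if it has no closed components and meets each
component of $R_\pm$ either in arcs or in a family of parallel, coherently
oriented, non-separating circles. Empty families are allowed, and so is
$S=\emptyset$. We need the following part of Gabai's theorem.

\begin{thm}[{\cite[Theorem 4.2]{Gabai1}}]\label{thm:Gabai}
Let $(M,\gamma)$ be connected, with non-empty boundary. Suppose it is taut:
$M$ is irreducible, and $R_\pm$ are incompressible and minimize the Thurston
norm in $H_2(M,\gamma)$. Then a finite sequence of decompositions along
well-groomed surfaces turns it into a product sutured manifold.
\end{thm}

The next construction is that of \cite{KM-sutures}.

\begin{defn}
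A pair $(Y,R)$ is a \emph{closure} of $(M,\gamma)$, with \emph{auxiliary
surface} $P$, if $P$ is connected and cutting $Y$ along $R$ gives
\[
   N=M\cup(P\times[-1,1]),\qquad \gamma=\partial P\times[-1,1].
\]
The two copies of $R$ are $\partial_\pm N=R_\pm\cup(P\times\{\pm1\})$.
\end{defn}

We pass from a closure of $M$ to closures of $M'$ by letting $S$ wind $n$ times
around $R$. This is a finite version of the spiralling by which Gabai builds
foliations in \cite{Gabai1}.

\begin{prop}\label{prop:spiral}
Let $(M',\gamma')$ be obtained from $(M,\gamma)$ by decomposing along a
well-groomed surface $S$, and let $k$ be the number of arcs in $S\cap R_+$. Let
$(Y,R)$ be a closure of $(M,\gamma)$ whose auxiliary surface has genus greater
than $k$. Then there are a regluing $(Y',R)$ and, for all large $n$, surfaces
$F_n\subset Y'$ such that:
\begin{enumerate}
\item $[F_n]-n[R]$ and $\chi(F_n)-n\chi(R)$ do not depend on $n$;
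\item $(Y',F_n)$ is a closure of $(M',\gamma')$, and the genus of its auxiliary
surface tends to infinity with $n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Extending $S$.} Slide any circles of $S\cap\gamma$ up into $R_+$. This
does not change $(M',\gamma')$. The circles become parallel to $\partial R_+$,
and a path heading out to $\partial R_+$ crosses them negatively.

For each arc of $S\cap R_+$, join its endpoints by an arc in $P$. Choose these
arcs one at a time, each non-separating in the complement of the earlier ones.
Each lowers the genus by at most one, so their complement still contains a
non-separating circle. Let $C\subset P$ be the union of the arcs and this
circle. Then $P\setminus C$ is connected, and some loop $b\subset P$ crosses
$C$ exactly once. The surface
\[
   \tilde S=S\cup(C\times[-1,1])
\]
is properly embedded in $N$. The co-orientation of $S$ extends over it, because
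each arc of $C$ closes up with its arc in $R_+$ to a two-sided curve in
$\partial_+N$. Put $C_\pm=\tilde S\cap\partial_\pm N$. We claim:
\begin{itemize}
\item[$(*)$] From every point of $\partial_+N$ there is a path that crosses
$C_+$ infinitely often, always negatively. From every point of $\partial_-N$
there is a path that crosses $C_-$ infinitely often, always positively.
\end{itemize}
Every component of $R_\pm$ has boundary, since $R$ is connected. From a point
between two of the parallel non-separating circles, we can leave that family in
the required direction. From any other point of $R_\pm$ we can reach
$\partial P\setminus C$, crossing nothing except perhaps the circles that were
slid into $R_+$, and those negatively. Once in $P\setminus C$, go to $b$ and
run around it forever in the required direction. This proves $(*)$.

\smallskip
\emph{The surfaces $F_n$.} Choose a map $\sigma:N\to\R/\Z$ having $\tilde S$ as
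its co-oriented regular level set $\sigma^{-1}(0)$. Its restrictions to
$\partial_\pm N$ have degree $\pm1$ on $b$, so they define primitive cohomology
classes. Orientation-preserving diffeomorphisms of a surface act transitively on
such classes. Hence there is a regluing
\[
   Y'=N\cup(R\times[0,1]),\qquad
   R\times\{0\}=\partial_+N,\quad R\times\{1\}=\partial_-N,
\]
for which the two restrictions $\sigma_0,\sigma_1:R\to\R/\Z$ are homotopic.
Write $\sigma_1=\sigma_0+u$ with $u:R\to\R$. For $n>\max|u|$, extend $\sigma$
over $R\times[0,1]$ by
\[
   (x,t)\mapsto\sigma_0(x)+t\,(u(x)+n).
\]
This has positive derivative in $t$. Let $F_n$ be the zero set of the extended
map, with its corners smoothed. Increasing $n$ by one adds $[R]$ to $[F_n]$.

Consider the infinite cyclic cover
\[
   \hat R=\{(x,y)\in R\times\R \mid y=\sigma_0(x)\bmod\Z\},
\]
which is connected because $\sigma_0$ is primitive. Solving $y+t(u(x)+n)=0$ for
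$t$ identifies $F_n\cap(R\times[0,1])$ with the compact surface
\[
   W_n=\{\,y\le0\,\}\cap\{\,y+u\ge-n\,\}\subset\hat R .
\]
Its boundary is a copy of $C_+\sqcup C_-$, and $F_n=\tilde S\cup W_n$. To pass
from $W_n$ to $W_{n+1}$ one attaches, along circles, a copy of $R$ cut open
along $C_-$. This adds $\chi(R)$ to the Euler characteristic, and the first
assertion follows.

\smallskip
\emph{Connectedness.} The level $\{y=0\}$ lies in a compact connected subset of
$\hat R$. Translating, we see that for large $n$ the level
$\{y=-\lfloor n/2\rfloor\}$ lies in one component of $W_n$. From a point of
$W_n$ above this level, lift a path of the first kind in $(*)$. Along it $y$
passes through integers only downwards, so it reaches the level without leaving
$W_n$. From a point below the level, lift a path of the second kind. Along it
$y+u$ passes through integers only upwards, with the same result.

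So $W_n$ is connected. Its genus tends to infinity, since $\chi(R)<0$ and the
number of boundary circles is fixed. Every component of $\tilde S$ has
boundary, so $F_n$ is connected too.

\smallskip
\emph{The complement of $F_n$.} Let $N'$ be the result of decomposing $N$ along
$\tilde S$. It has one suture for each circle of $C_+\sqcup C_-$. The surface
$F_n$ cuts the intervals $\{x\}\times[0,1]$ into segments. The first and last
segments form collars, which we absorb into $N'$. The remaining segments have
both ends on $F_n$, and their lower ends fill out $W_{n-1}\subset W_n$. So $Y'$
cut along $F_n$ is $N'$ with $W_{n-1}\times[-1,1]$ attached along all its
sutures.

Because $\tilde S$ is vertical in $P\times[-1,1]$, we also have
$N'=M'\cup_{\gamma'}(P'\times[-1,1])$. Here $P'$ is $P$ cut along $C$, together
with a collar on each suture of $M'$, attached where that suture runs along
$\partial P$. One component of $P'$ contains $P\setminus C$, and the others are
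collars. Each has a suture of $N'$ in its boundary; for the first, one is
supplied by the circle in $C$. Hence $P'\cup W_{n-1}$ is connected. It is the
required auxiliary surface.
\end{proof}

\subsection{Completing the proof}

\begin{prop}\label{prop:sharp}
Let $(M,\gamma)$ be as in Theorem~\ref{thm:Gabai}. Every closure of
$(M,\gamma)$ whose auxiliary surface has positive genus is sharp.
\end{prop}

\begin{proof}
In the setting of Proposition~\ref{prop:spiral}, suppose that all closures of
$M'$ with auxiliary surface of sufficiently large genus are sharp. Take any
$w\subset Y'$ for which $R$ is odd. Then $F_n$ is odd for every second $n$.
Taking the limit along these values gives
\[
   \|R\|=\lim\frac{\|F_n\|}{n}
        =\lim\frac{-\kappa_2\,\chi(F_n)}{2n}
        =-\frac{\kappa_2\,\chi(R)}{2}.
\]
So $(Y',R)$ is sharp, and by Proposition~\ref{prop:fibers} so is $(Y,R)$. Thus
every closure of $M$ with auxiliary genus greater than $k$ is sharp.

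Every closure of a product sutured manifold is fibered, and hence sharp by
Proposition~\ref{prop:fibers}. Working backwards through the sequence in
Theorem~\ref{thm:Gabai}, we find that all closures of the given $(M,\gamma)$
with large auxiliary genus are sharp. One more application of the first
paragraph, with $S=\emptyset$ and $k=0$, covers every positive genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ have genus $g\ge1$. Cutting $E$ along a Seifert surface of genus $g$
gives a connected sutured manifold with one suture. It is taut, because $E$ is
irreducible and the genus is minimal. The union of the Seifert surface and a
copy of $T$ is a surface $R\subset Z$ of genus $g+1\ge2$, which meets $w$ once.
The pair $(Z,R)$ is a closure of this sutured manifold, with auxiliary surface
$T$. By Proposition~\ref{prop:sharp} and Lemma~\ref{lem:start},
\[
   \|R\|_{Z,w}=g\,\kappa_2>0.
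\]
So $\dim I^w(Z)\ge4$ by \eqref{eq:four}. For $|r|\le2$,
Proposition~\ref{prop:upper} now shows that some homomorphism
$\pi_1(Y_r)\to\SU(2)$ has non-abelian image.
\end{proof}

\subsection{Further remarks}

Mu\~noz's calculation \cite{Munoz-ring} shows that $\kappa_2=2$. With that
value, Propositions~\ref{prop:fibers} and~\ref{prop:sharp} are versions of
results in \cite{Munoz-ring,KM-sutures}; what we have changed is their proof.
The price is that we learn nothing about the dimension of the top eigenspace.
That dimension is what detects fibered knots in \cite{KM-sutures}, and finer
information of this kind enters the work on larger slopes, such as the case
$r=3$ settled in \cite{BLSY}.

At $r=0$, the non-vanishing of the admissible Floer homology of $Y_0$ directly
provides only an $\SO(3)$ representation with $w_2\ne0$, which does not lift to
$\SU(2)$. Nor can one simply let $r$ tend to zero, because non-abelian
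representations may converge to an abelian one. This is why the last part of
Proposition~\ref{prop:upper} compares Chern--Simons values.

\begin{thebibliography}{99}

\bibitem{BLSY} J. A. Baldwin, Z. Li, S. Sivek and F. Ye,
\emph{Small Dehn surgery and $SU(2)$}, arXiv:2110.02874.

\bibitem{BS} J. A. Baldwin and S. Sivek,
\emph{Naturality in sutured monopole and instanton homology},
J. Differential Geom. 100 (2015), 395--480.

\bibitem{BD} P. J. Braam and S. K. Donaldson,
\emph{Floer's work on instanton homology, knots and surgery},
The Floer Memorial Volume, Birkh\"auser, 1995, 195--256.

\bibitem{Donaldson} S. K. Donaldson,
\emph{Floer Homology Groups in Yang--Mills Theory},
Cambridge University Press, 2002.

\bibitem{FS} R. Fintushel and R. J. Stern,
\emph{The blowup formula for Donaldson invariants},
Ann. of Math. 143 (1996), 529--546.

\bibitem{Floer} A. Floer,
\emph{Instanton homology, surgery, and knots},
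Geometry of Low-Dimensional Manifolds 1, Cambridge University Press, 1990,
97--114.

\bibitem{Gabai1} D. Gabai,
\emph{Foliations and the topology of $3$-manifolds},
J. Differential Geom. 18 (1983), 445--503.

\bibitem{Gabai3} D. Gabai,
\emph{Foliations and the topology of $3$-manifolds. III},
J. Differential Geom. 26 (1987), 479--536.

\bibitem{Juhasz} A. Juh\'asz,
\emph{Floer homology and surface decompositions},
Geom. Topol. 12 (2008), 299--350.

\bibitem{KM-structure} P. B. Kronheimer and T. S. Mrowka,
\emph{Embedded surfaces and the structure of Donaldson's polynomial
invariants}, J. Differential Geom. 41 (1995), 573--734.

\bibitem{KM-PP} P. B. Kronheimer and T. S. Mrowka,
\emph{Witten's conjecture and Property P},
Geom. Topol. 8 (2004), 295--310.

\bibitem{KM-Dehn} P. B. Kronheimer and T. S. Mrowka,
\emph{Dehn surgery, the fundamental group and $SU(2)$},
Math. Res. Lett. 11 (2004), 741--754.

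\bibitem{KM-sutures} P. B. Kronheimer and T. S. Mrowka,
\emph{Knots, sutures, and excision},
J. Differential Geom. 84 (2010), 301--364.

\bibitem{LPZ} T. Lidman, J. Pinz\'on-Caicedo and R. Zentner,
\emph{Toroidal integer homology three-spheres have irreducible
$SU(2)$-representations}, arXiv:2101.02621.

\bibitem{Munoz-two} V. Mu\~noz,
\emph{Donaldson invariants for connected sums along surfaces of genus $2$},
arXiv:dg-ga/9702004.

\bibitem{Munoz-ring} V. Mu\~noz,
\emph{Ring structure of the Floer cohomology of $\Sigma\times S^1$},
Topology 38 (1999), 517--528.

\bibitem{Ni} Y. Ni,
\emph{Knot Floer homology detects fibred knots},
Invent. Math. 170 (2007), 577--608.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o,
\emph{Holomorphic triangle invariants and the topology of symplectic
four-manifolds}, Duke Math. J. 121 (2004), 1--34.

\bibitem{Scaduto} C. W. Scaduto,
\emph{Instantons and odd Khovanov homology},
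J. Topol. 8 (2015), 744--810.

\bibitem{Schwarz} M. Schwarz,
\emph{On the action spectrum for closed symplectically aspherical manifolds},
Pacific J. Math. 193 (2000), 419--461.

\end{thebibliography}

\end{document}
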